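\documentclass[12pt, a4paper, abstracton]{scrartcl}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hdeg}{\operatorname{hdeg}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
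\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{BC*}{Burghelea Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Burghelea conjecture and\\ linear representations of centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engel and Marcinkowski proved the Burghelea conjecture for five classes of groups from geometry and topology, and showed that a relatively hyperbolic group inherits it from its peripheral subgroups. We give a shorter proof of their theorem.

The main tool is a calculation with block triangular matrices: the Euler class attached to an element is nilpotent whenever the element has infinite order in some finite-dimensional representation of its centralizer.

The proof needs no dimension assumption on $\CAT(0)$ groups, and it also applies to all complex linear groups and to $\Out(F_n)$.
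\end{abstract}

\tableofcontents

\section{Introduction}

Burghelea's formula \cite{Bur85} for the periodic cyclic homology of a group ring $\IC G$ has one term for each conjugacy class of $G$. If $g \in G$ has infinite order and centralizer $C_g$, its term is
\[T^G_\ast(g;\IC) = \varprojlim \big( \cdots \xrightarrow{S} H_{\ast+2n}(C_g/\langle g\rangle;\IC) \xrightarrow{S} H_{\ast+2n-2}(C_g/\langle g\rangle;\IC) \xrightarrow{S} \cdots \big).\]
Here $S$ is the Gysin map, that is, the cap product with the Euler class $e_g \in H^2(C_g/\langle g\rangle;\IC)$ of the central extension $C_g \to C_g/\langle g\rangle$.

\begin{BC*}
The conjecture holds for $G$ if $T^G_\ast(g;\IC) = 0$ for all elements $g \in G$ of infinite order.
\end{BC*}

Early positive results are due to Eckmann \cite{Eck86} and Ji \cite{Ji95}, see Remark~\ref{rem:history}. There are also counter-examples \cite{Bur85, DH17, EM16}, so the conjecture has to be examined class by class. Our aim is a simpler proof of the main theorem of Engel--Marcinkowski \cite[Theorem A]{EM16}, in the following form.

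\begin{thmA*}
Each of the following groups satisfies the Burghelea conjecture:
\begin{itemize}
\item a $\CAT(0)$ group,
\item a systolic group,
\item the mapping class group of an orientable surface of finite type,
\item a discrete subgroup of an almost connected Lie group,
\item the fundamental group of a $3$-manifold.
\end{itemize}
A relatively hyperbolic group satisfies it whenever its peripheral subgroups do.
\end{thmA*}

In \cite{EM16} the $\CAT(0)$ groups are assumed to have finite rational homological dimension. The method there is to describe $C_g/\langle g\rangle$ well enough to bound its homological dimension. But the conjecture only needs a power of $e_g$ to vanish, and this can often be seen without knowing the structure of $C_g$.

\begin{thmB*}
Let $\rho \colon C_g \to \GL(V)$ be a finite-dimensional complex representation such that $\rho(g)$ has infinite order. Then $e_g$ is nilpotent.
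\end{thmB*}

Theorem B takes the place of the two longest arguments in the original proof. For mapping class groups we need neither the Nielsen--Thurston classification and reduction systems, nor Harer's dimension bound, nor closure under extensions. For Lie groups one application of the adjoint representation replaces the three reductions, each with three cases, modulo the radical, the nil-radical and the center. For $\CAT(0)$ groups a single character suffices.

For systolic groups, \cite{EM16} quotes the description of centralizers by Osajda--Prytu\l{}a \cite{OP18}. We prove what is needed directly, without their theory of minimal displacement sets. Relatively hyperbolic groups are handled by the same dichotomy as in \cite{EM16}. For $3$-manifolds the original proof uses the structure theorem for centralizers and the list of Seifert geometries. Ours rests on two classical theorems, the compact core theorem and the Seifert fiber space theorem.

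No result of \cite{EM16} is used. That paper also bounds the homological and asymptotic dimensions of the groups $C_g/\langle g\rangle$. Those bounds are separate from its Theorem A, and we do not reprove them.

\section{Statement and discussion of the criteria}

Throughout, $g \in G$ has infinite order and $Q_g := C_g/\langle g\rangle$. If $e_g^k = 0$, then $S^k = 0$ and the inverse limit $T^G_\ast(g;\IC)$ is zero. This section gives three criteria for the nilpotency of $e_g$.

\begin{rem}\label{rem:history}
The closest earlier results are the following.
\begin{enumerate}
\item Eckmann \cite{Eck86} proved the conjecture for linear groups in characteristic zero that have finite rational homological dimension, by bounding the dimension of $Q_g$. Theorem B drops the finiteness assumption and asks for no faithfulness, in exchange for a weaker conclusion. We know of no reference for it.
\item The idea of working with nilpotency of $S$, or of $e_g$, is not new. It appears in the work of Ji \cite{Ji95}, Emmanouil \cite{Emm98} and Emmanouil--Passi \cite{EP06}, who study the permanence properties of conditions of this kind.
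\end{enumerate}
The sources of the geometric ideas are named where we use them.
\qed
\end{rem}

\subsection{Characters}

The following description of the Euler class is standard.

\begin{lem}\label{lem:euler}
Let $a \in \IC$ and let $f \colon C_g \to \IC$ satisfy $f(gc) = f(c) + a$ for all $c$. Then $(c,d) \mapsto f(cd) - f(c) - f(d)$ descends to a cocycle on $Q_g$ representing $a\, e_g$.

In particular, $e_g = 0$ if some homomorphism $C_g \to \IC$ is non-zero on $g$.
\end{lem}

\begin{proof}
The expression descends because $g$ is central. Choose a set-theoretic section $s \colon Q_g \to C_g$ and write $s(p)s(q) = g^{\varepsilon(p,q)} s(pq)$, so that $\varepsilon$ represents $e_g$. On $(s(p),s(q))$ the expression equals $a\,\varepsilon(p,q) + f(s(pq)) - f(s(p)) - f(s(q))$, and the last three terms form a coboundary.
\end{proof}

\subsection{Linear representations}

\begin{proof}[Proof of Theorem B]
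Suppose first that $\rho(g)$ is diagonalizable. Then one of its eigenvalues is not a root of unity. The determinant on that eigenspace is a homomorphism $\chi \colon C_g \to \IC^\times$ with $\chi(g)$ of infinite order. Since $(\IC,+)$ is divisible, some homomorphism $\IC^\times \to \IC$ is non-zero on $\chi(g)$. So $e_g = 0$ by Lemma~\ref{lem:euler}.

Otherwise there is an eigenvalue $\lambda$ such that $N := \rho(g) - \lambda$ has $\ker N^2 \neq \ker N$. Replace $V$ by the subrepresentation $\ker N^2$. The flag $NV \subset \ker N \subset V$ is invariant, and $N$ induces an isomorphism of representations $V/\ker N \cong NV$, of dimension $r \ge 1$. In an adapted basis we therefore have
\[\rho(c) = \begin{pmatrix} A_c & X_c & Z_c \\ 0 & B_c & Y_c \\ 0 & 0 & A_c \end{pmatrix},
\qquad
\rho(g) = \begin{pmatrix} \lambda & 0 & 1 \\ 0 & \lambda & 0 \\ 0 & 0 & \lambda \end{pmatrix}.\]
Let $W$ be the space of matrices of the shape of $X_c$, with the action $c \cdot w = A_c w B_c^{-1}$. Let $W'$ be the space of matrices of the shape of $Y_c$, with $c \cdot w' = B_c w' A_c^{-1}$. Both are $Q_g$-modules, and the pairing $\tr(ww')$ is invariant. Put
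\[x(c) = X_c B_c^{-1}, \qquad y(c) = Y_c A_c^{-1}, \qquad f(c) = \tr(Z_c A_c^{-1}).\]
Replacing $c$ by $gc$ leaves $x$ and $y$ unchanged and adds $r/\lambda$ to $f$. Multiplying out $\rho(cd) = \rho(c)\rho(d)$ gives
\begin{gather*}
x(cd) = x(c) + c \cdot x(d), \qquad y(cd) = y(c) + c \cdot y(d),\\
f(cd) - f(c) - f(d) = \tr\big(X_c Y_d A_d^{-1} A_c^{-1}\big) = \tr\big(x(c)\,(c \cdot y(d))\big).
\end{gather*}
So we have classes $x \in H^1(Q_g;W)$ and $y \in H^1(Q_g;W')$, and Lemma~\ref{lem:euler} shows that $e_g$ is a multiple of $\tr(x \cup y)$. Hence $e_g^k$ is a multiple of the image of $x^{\cup k} \cup y^{\cup k}$ under the $k$-fold pairing.

By graded commutativity, a permutation of the tensor factors multiplies the class $x^{\cup k} \in H^k(Q_g;W^{\otimes k})$ by its sign. This class is therefore fixed by the antisymmetrization map of $W^{\otimes k}$, which is zero for $k > \dim W$. For such $k$ we get $e_g^k = 0$.
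\end{proof}

\begin{cor}
Every subgroup of $\GL_n(\IC)$ satisfies the Burghelea conjecture.
\end{cor}

\subsection{Homological degree}

\begin{nota}
For a group $Q$ put $\hdeg(Q) := \sup\{n \colon H_n(Q;\IC) \neq 0\}$.
\qed
\end{nota}

If $\hdeg(Q_g) < \infty$, then $e_g$ is nilpotent for degree reasons. We will use four textbook facts.

\begin{lem}\label{lem:hdeg}
Let $Q$ be a group.
\begin{enumerate}
\item If $F$ is a finite normal subgroup, then $\hdeg(Q/F) = \hdeg(Q)$.
\item If $Q_0$ is a subgroup of finite index, then $\hdeg(Q) \le \hdeg(Q_0)$.
\item If $Q$ is a directed union of subgroups $Q_i$, then $\hdeg(Q) \le \sup_i \hdeg(Q_i)$.
\item If $Q$ is discrete in an almost connected Lie group $L$, then $\hdeg(Q) \le \dim L$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three follow from the Hochschild--Serre spectral sequence, the transfer, and the compatibility of homology with directed colimits \cite{Bro82}. For the last, let $K < L$ be maximal compact. Then $L/K$ is a Euclidean space \cite[Theorem XV.3.1]{Hoc65} on which $Q$ acts properly, so $H_\ast(Q;\IC)$ is the homology of the orbifold $Q \backslash L/K$.
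\end{proof}

\section{Groups satisfying the Burghelea conjecture}

We now prove Theorem A, one class at a time.

\subsection{Non-positively curved groups}

\subsubsection{\texorpdfstring{$\CAT(0)$}{CAT(0)} groups}

\begin{thm}
If $G$ acts properly and cocompactly by isometries on a $\CAT(0)$ space, then $e_g = 0$ for every $g \in G$ of infinite order.
\end{thm}

\begin{proof}
All elements of $G$ are semi-simple \cite[Proposition II.6.10]{BH99}, and $g$ fixes no point by properness. So $g$ is hyperbolic. By \cite[Theorem II.6.8]{BH99} the union of its axes splits as $Y \times \IR$, and $C_g$ preserves this splitting and acts on $\IR$ by translations. This gives a homomorphism $C_g \to \IR$ sending $g$ to its translation length, which is positive. Now apply Lemma~\ref{lem:euler}.
\end{proof}

The same homomorphism underlies the virtual splitting of centralizers \cite[Theorem II.6.12]{BH99} that is used in \cite{EM16}.

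\subsubsection{Systolic groups}

\begin{defn}
A simplicial complex is $6$-large if it is flag and all its cycles of length $4$ or $5$ have a diagonal. We call a finite-dimensional, locally finite complex $X$ systolic if it is connected, simply connected and has $6$-large links. A group is systolic if it has a proper, cocompact, simplicial action on such a complex.
\qed
\end{defn}

The link condition passes to full subcomplexes, and a connected finite-dimensional complex with $6$-large links is aspherical \cite[Theorem 4.1]{JS06}. So every map from the $2$-sphere to a full subcomplex of $X$ is null-homotopic in that subcomplex. This is the only consequence of the link condition that we need.

\begin{lem}\label{lem:cube}
Let $X$ be systolic and let $u \colon \partial [0,1]^3 \to X$ be continuous. Suppose that $u$ maps the face $\{t_i = j\}$ into a subcomplex $A_i^j$, for $i = 1,2,3$ and $j = 0,1$.

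Then there is an $i$ such that some simplex of $X$ meets both $A_i^0$ and $A_i^1$.
\end{lem}

\begin{proof}
Extend $u$ to a map from $[0,1]^3$ to the full subcomplex spanned by the six $A_i^j$. Let $\varphi_i^j(t)$ be the sum of the barycentric coordinates of $u(t)$ at the vertices of $A_i^j$. These six functions have no common zero, and $\varphi_i^j = 1$ on $\{t_i = j\}$.

If the claim fails, then $\varphi_i^0 \varphi_i^1 = 0$ everywhere for each $i$. So $\varphi_i^1 - \varphi_i^0$ is negative on $\{t_i = 0\}$ and positive on $\{t_i = 1\}$. By the Poincar\'e--Miranda form of Brouwer's theorem, three continuous functions with these signs have a common zero. At that point all six functions vanish, a contradiction.
\end{proof}

We will recognize virtually free groups as follows. Suppose that a Cayley graph of a finitely generated group admits a constant $\Delta$ such that each geodesic between two vertices lies in the $\Delta$-neighborhood of every path with the same endpoints. Then the graph is quasi-isometric to a tree by Manning's bottleneck criterion \cite[Theorem 4.6]{Man05}, and so the group is virtually free \cite[Theorem 20.45]{DK18}.

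The next statement is due to Osajda--Prytu\l{}a \cite[Section 5]{OP18}, as is the idea of deducing tree-likeness from asphericity. The proof below works in the Cayley graph and avoids their analysis of the axes of $g$.

\begin{prop}
Let $G$ act properly on a systolic complex $X$, and let $H < C_g$ be a finitely generated subgroup containing $g$. Then $H/\langle g\rangle$ is virtually free.
\end{prop}

\begin{proof}
Let $\Gamma$ be the Cayley graph of $H$ for a finite generating set containing $g$. Then $\bar\Gamma := \langle g\rangle \backslash \Gamma$ is a Cayley graph of $H/\langle g\rangle$, in which the edges labeled $g$ are loops.

Choose an $H$-equivariant map $u \colon \Gamma \to X$. As $g$ is central, $gu$ is equivariant too. Since $H$ acts freely on $\Gamma$ and $X$ is simply connected, we can construct an equivariant homotopy from $u$ to $gu$ cell by cell. It extends to an equivariant map
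\[U \colon \Gamma \times \IR \to X \quad \text{with} \quad U(x,t+1) = g\,U(x,t).\]
Let $K$ be a finite subcomplex containing $U(\epsilon \times [0,1])$ for all edges $\epsilon$ at the vertex $1$. For a vertex $q = h\langle g\rangle$ of $\bar\Gamma$ put $K_q := \bigcup_{n \in \IZ} h g^n K$. By properness there is an integer $R \ge 1$ such that
\begin{equation}\label{eq:R}
\text{if a simplex meets both } K_q \text{ and } K_{q'}, \text{ then } d(q,q') \le R.
\end{equation}

Let $\gamma$ be a geodesic between two vertices of $\bar\Gamma$, let $m$ be a vertex of $\gamma$, and let $\beta$ be an edge path from the end of $\gamma$ to its start. It suffices to show $d(m,\beta) \le 2R$. We may assume that $m$ is more than $R$ away from both endpoints. Cut $\gamma$ into arcs $\gamma_1, \gamma_2, \gamma_3$ at the two vertices at distance $R$ from $m$. After appending loops labeled $g^{\pm 1}$ to $\beta$, which adds no vertices, the loop $\gamma_1\gamma_2\gamma_3\beta$ lifts to a closed loop $\alpha$ in $\Gamma$.

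Fill $u \circ \alpha$ with a disc contained in a finite subcomplex $D$. By properness we can choose $n > 0$ such that no simplex meets both $D$ and $g^n D$. The disc, its translate by $g^n$, and the cylinder $U \circ (\alpha \times \mathrm{id}_{[0,n]})$ fit together to a map from the boundary of a cube. The bottom and the top go to $D$ and $g^n D$. The four sides correspond to $\gamma_1, \gamma_2, \gamma_3, \beta$, and each goes to the union of the $K_q$ over the vertices $q$ of its arc.

By Lemma~\ref{lem:cube} and \eqref{eq:R}, either $d(\gamma_1,\gamma_3) \le R$ or $d(\gamma_2,\beta) \le R$. Since $d(\gamma_1,\gamma_3) = 2R$, the second alternative holds, and so $d(m,\beta) \le 2R$.
\end{proof}

The group $Q_g$ is the directed union of these groups $H/\langle g\rangle$, so Lemma~\ref{lem:hdeg} gives:

\begin{cor}
In a systolic group, $\hdeg(Q_g) \le 1$ for every $g$ of infinite order.
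\end{cor}

\subsubsection{Relatively hyperbolic groups}

Let $G$ be countable and hyperbolic relative to finitely many subgroups. This includes the finitely generated case treated in \cite{EM16}. Finite peripheral subgroups may be discarded. We use Bowditch's definition, which agrees with Osin's by \cite[Theorem 1.1]{Hru10}. It provides a proper action of $G$ on a proper geodesic hyperbolic space $X$ such that the stabilizers of the parabolic points of $\partial X$ are the conjugates of the peripheral subgroups.

\begin{thm}
If the Burghelea conjecture holds for the peripheral subgroups, then it holds for $G$.
\end{thm}

\begin{proof}
By properness an element $g$ of infinite order is parabolic or loxodromic.

If $g$ is parabolic, then $C_g$ fixes its unique fixed point in $\partial X$. So $C_g$ lies in a conjugate $P$ of a peripheral subgroup, and $T^G_\ast(g;\IC) = T^P_\ast(g;\IC) = 0$.

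If $g$ is loxodromic, then $C_g$ preserves the union of the geodesics joining its two fixed points. By the Morse lemma this union lies in a bounded neighborhood of a $\langle g\rangle$-orbit. Properness now shows that $Q_g$ is finite.
\end{proof}

\begin{rem}
For Osin's definition without any countability assumption, the same two alternatives follow from \cite[Proposition 2.36]{Osi06a} and \cite[Theorem 4.3]{Osi06b}. The first says that the peripheral subgroups are almost malnormal. The second says that an element of infinite order not conjugate into one of them lies in a unique maximal virtually cyclic subgroup.
\qed
\end{rem}

\subsection{Mapping class groups}

Let $\Sigma$ be a compact, connected, orientable surface with finitely many punctures. Elements of $\MCG(\Sigma)$ preserve the orientation and fix the punctures and the boundary pointwise.

The representations needed for Theorem B will come from the action on $\SL_2$-characters near the trivial character. The use of character varieties to obtain residual properties of outer automorphism groups goes back to Bass--Lubotzky \cite{BL83}. For free groups, the filtration used below was studied by Hatakenaka--Satoh \cite{HS15}.

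\begin{lem}\label{lem:family}
Let $\partial\Sigma = \emptyset$, $\chi(\Sigma) < 0$ and $\pi = \pi_1(\Sigma)$. There is an algebraic family of representations $\pi \to \SL_2(\IC)$, parametrized by an irreducible affine variety $B$, which contains the trivial representation and a lift $\sigma \colon \pi \to \SL_2(\IR)$ of the holonomy of a complete hyperbolic metric of finite area on $\Sigma$.
\end{lem}

\begin{proof}
If $\pi$ is free, take all representations. Otherwise $\Sigma$ covers the closed surface of genus two. By restricting representations, we may thus assume $\pi = \langle a,b,a',b' \mid [a,b] = [a',b'] \rangle$.

Let $B$ consist of the triples $(x,y,s) \in \SL_2(\IC)^2 \times \IC$ for which $z := [x,y] - s\cdot 1$ is invertible, and send the generators to $x, y, zxz^{-1}, zyz^{-1}$. The triple $(1,1,0)$ gives the trivial representation. Now let $x,y$ lift the holonomy of a one-holed torus with geodesic boundary, and let $s = \frac12 \tr[x,y]$. Then $z$ acts on the hyperbolic plane as the reflection in the axis of $[x,y]$, and we obtain the holonomy of the double of this torus.
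\end{proof}

\begin{prop}\label{prop:out}
Let $\pi$ be as in Lemma~\ref{lem:family}. Every $g \in \Out(\pi)$ of infinite order has infinite order in some finite-dimensional complex representation of $\Out(\pi)$.
\end{prop}

\begin{proof}
Let $A$ be the $\IC$-algebra of functions on $\Hom(\pi,\SL_2(\IC))$ generated by the traces of the elements of $\pi$. It is finitely generated \cite[Proposition 1.4.1]{CS83}. The group $\Out(\pi)$ acts on $A$ and preserves the maximal ideal $\fm$ of functions vanishing at the trivial representation. So it acts on the finite-dimensional spaces $A/\fm^k$.

Suppose that $g$ has finite order on each of them. Choose $n \ge 1$ such that $g^n$ is trivial on $A/\fm^2$. Then $g^n$ is trivial on every $\fm^j/\fm^{j+1}$, hence unipotent on every $A/\fm^k$. Having finite order there, it acts trivially. Thus $g^n a - a \in \bigcap_k \fm^k$ for all $a \in A$.

Since $B$ is irreducible, Krull's intersection theorem shows that the elements of $\bigcap_k \fm^k$ vanish on the family of Lemma~\ref{lem:family}. So $g^n$ fixes the character of $\sigma$. An absolutely irreducible real representation is determined by its character, so an automorphism representing $g^n$ is realized by conjugation with an element of $\PGL_2(\IR)$, the isometry group of the hyperbolic plane. This means that $g^n$ is induced by an isometry of $\Sigma$. A hyperbolic surface of finite area has only finitely many isometries, so $g$ has finite order, a contradiction.
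\end{proof}

\begin{thm}
For every $\Sigma$ and every $g \in \MCG(\Sigma)$ of infinite order, $e_g$ is nilpotent.
\end{thm}

\begin{proof}
If $\chi(\Sigma) \ge 0$, then $\MCG(\Sigma)$ is trivial, $\IZ$ or $\SL_2(\IZ)$, and Theorem B applies. Otherwise glue a one-holed torus to each boundary component, and call the resulting surface $\Sigma'$. The natural maps
\[\MCG(\Sigma) \to \MCG(\Sigma') \to \Out(\pi_1(\Sigma'))\]
are injective \cite[Theorems 3.18, 8.1 and 8.8]{FM12}. Restrict the representation given by Proposition~\ref{prop:out} to $C_g$ and apply Theorem B.
\end{proof}

\begin{rem}
Applied to punctured spheres, Proposition~\ref{prop:out} also gives the conjecture for all subgroups of $\Out(F_n)$. For a geometric approach to the centralizers in this group see Guerch--Hughes--S\'anchez Salda\~na \cite{GHS23}.
\qed
\end{rem}

\subsection{Discrete subgroups of almost connected Lie groups}

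\begin{thm}
Let $G$ be a discrete subgroup of a Lie group $L$ with finitely many components. Then $e_g$ is nilpotent for every $g \in G$ of infinite order.
\end{thm}

\begin{proof}
If $\Ad(g)$ has infinite order, apply Theorem B to the complexified adjoint representation.

Otherwise some power $z = g^n$, $n \ge 1$, has $\Ad(z) = 1$ and so commutes with the identity component of $L$. The centralizer $L'$ of $z$ in $L$ is then almost connected, and it contains $C_g$. Therefore $C_g/\langle z\rangle$ is a discrete subgroup of the almost connected Lie group $L'/\langle z\rangle$. Since $Q_g$ is the quotient of $C_g/\langle z\rangle$ by a finite group, Lemma~\ref{lem:hdeg} gives $\hdeg(Q_g) \le \dim L$.
\end{proof}

\subsection{\texorpdfstring{$3$}{3}-manifold groups}

By Scott's core theorem \cite{Sco73}, a $3$-manifold with finitely generated fundamental group has a compact $3$-dimensional submanifold with the same fundamental group. The Seifert fiber space theorem says that a compact, orientable, irreducible $3$-manifold is Seifert fibered if its fundamental group has an infinite cyclic normal subgroup. Its proof was completed in \cite{Gab92, CJ94}; see \cite{Pre12} for the many contributions.

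\begin{thm}
Let $G$ be the fundamental group of a connected $3$-manifold. Then $\hdeg(Q_g) \le 2$ for every $g \in G$ of infinite order.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:hdeg} it suffices to show $\hdeg(H/\langle g\rangle) \le 2$ for each finitely generated $H < C_g$ containing $g$. Apply the core theorem to the cover corresponding to the orientation-preserving subgroup of $H$. This writes a subgroup of index at most two in $H$ as $\pi_1(M)$, with $M$ compact and orientable.

Since $g^2$ is central in $\pi_1(M)$, this group is not a non-trivial free product. After capping off boundary spheres and passing to a prime summand, we may assume that $M$ is irreducible or is $S^1 \times S^2$. In both cases $M$ is Seifert fibered, and so it is finitely covered by an oriented circle bundle over a compact orientable surface $\Sigma$ \cite{Sco83}. Hence a subgroup $H_1 < H$ of finite index is a central extension of $\pi_1(\Sigma)$ by a cyclic group $Z$.

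Let $z$ generate $\langle g\rangle \cap H_1$. Then $H_1/\langle z\rangle$ has finite index in $H/\langle g\rangle$. If $z \in Z$, then $H_1/\langle z\rangle$ maps onto $\pi_1(\Sigma)$ with finite kernel. If $z \notin Z$, then $\pi_1(\Sigma)$ has non-trivial center and so is $\IZ$ or $\IZ^2$. In that case $H_1/\langle z\rangle$ is finitely generated nilpotent of Hirsch length at most $2$, hence virtually $\IZ^k$ with $k \le 2$. Either way Lemma~\ref{lem:hdeg} gives $\hdeg(H/\langle g\rangle) \le 2$.
\end{proof}

This completes the proof of Theorem A.

\end{document}
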